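# Beyond enumeration: certified error budgets for quantum sensors with many interacting mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

A mechanism-resolved error budget tells the designer of a quantum sensor which imperfection limits each metric. The existing Shapley construction needs $2^M$ open-system solves for $M$ mechanisms and resolves robustness only in linearized form. We show that when the mechanisms act through a fixed set of channels, the budgets of sensitivity, accuracy, and fully nonlinear robustness follow from a number of solves that is independent of $M$ at fixed total error strength. The remaining work is deterministic, nearly linear in $M$, and polylogarithmic in the inverse tolerance. For Ramsey sensors the method admits non-Gaussian noise. It stays efficient up to the turning point of the fringe, beyond which approximating a sensitivity share is NP-hard. We prove that the different limiters reported for a nitrogen-vacancy ensemble persist on an explicit parameter region. When mechanisms have arbitrary waveforms, the cost itself depends on the metric. High-precision accuracy budgets are tractable if the generators form a solvable Lie algebra, and sensitivity budgets if the generators commute. Each is #P-hard otherwise.

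**Keywords:** quantum sensing; open quantum systems; error attribution; Shapley values; computational complexity; nitrogen-vacancy centers

## 1 Introduction

A deployed quantum sensor has many more imperfections than a phenomenological model has parameters. In a nitrogen-vacancy (NV) ensemble, the single number $T_2^\star$ collects nitrogen spins, nuclear spins, strain gradients, and field noise [2,3]. The resonance is displaced by temperature, stress, and internal electric fields [2,4]. These causes have different remedies, so a useful budget must list them separately.

Leclerc *et al.* [1] introduced such a budget. They solve a Lindblad equation for every on/off combination of mechanisms and divide the sensitivity and the bias by Shapley values [5]. They divide robustness by a linearized drift formula. For an NV ensemble with four mechanisms, their simulations find three different limiters: dephasing for sensitivity, the thermal shift for accuracy, and optical leakage for robustness. Shapley budgets have since appeared in quantum error correction experiments [6,7]. The obstacle to finer budgets is the enumeration, which for thirty mechanisms takes about $10^9$ solves per operating point.

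General Shapley algorithms remove part of this obstacle. Sampling and regression give probabilistic guarantees at a cost that is a power of the inverse tolerance [8,9]. Surrogate methods are exact for a fitted model and inherit its error [10]. Owen's integral [11] is efficient when the metric is supplied as a short sum of products over mechanisms, and QuadraSHAP evaluates it with a certified error [12]. Sensitivity is not supplied in that form, since it divides the square root of one time-ordered exponential by the derivative of another. This matters, because a single nonlinearity applied to a weighted sum can make Shapley values #P-hard [13,14].

Here we prove that all three sensor metrics are short sums of products, up to an error that is uniformly small over all $2^M$ combinations. We construct these sums without visiting the combinations. We then turn the NV ordering of Ref. [1] into a set of inequalities, and we identify the points at which efficient attribution becomes impossible. All results are analytical, and the proofs are in the Supplementary Information.

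## 2 Results

### 2.1 Three budgets from one set of solves

A coalition $S\subseteq\{1,\dots,M\}$ is a set of active mechanisms. Its state evolves for a time $\tau$ under

$$
\dot\rho=\Big(\mathcal L_0(t;b)+\sum_{j\in S}\mathcal L_j(t)\Big)[\rho]. \tag{1}
$$

Every term is a Lindbladian. The background $\mathcal L_0$ contains the control sequence and all dependence on the sensed field $b$.

We use the metrics of Ref. [1]. For a readout operator $0\le\Pi\le1$, put

$$
z=2\,\mathrm{Tr}[\Pi\rho(\tau)]-1,\qquad s=\kappa^{-1}\partial_bz,
$$

where $\kappa$ makes the slope $s$ dimensionless. Photon counts are Poisson with mean $N_{\rm det}(1+Cz)/2$, at a fixed contrast $0<C<1$. The sensitivity, bias, and robustness are

$$
\eta(S)=\eta_*\frac{\sqrt{1+Cz(S)}}{|s(S)|},\qquad
\beta(S)=\frac{z(S)-z(\varnothing)}{\kappa\,s(\varnothing)},\qquad
R^2(S)=\frac{\mathbb E\,\tilde\eta(S)^2}{\eta(S)^2}. \tag{2}
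$$

Here $\eta_*=\sqrt{2T_{\rm acq}/N_{\rm det}}/(C\kappa)$ for an acquisition time $T_{\rm acq}$. A tilde marks drifted mechanism parameters (Methods). A *configuration* is a coalition whose members take either nominal or drifted values.

The share of mechanism $j$ in a metric $v$ is

$$
\phi_j[v]=\sum_{S\not\ni j}\frac{|S|!\,(M-|S|-1)!}{M!}\,\big[v(S\cup\{j\})-v(S)\big]. \tag{3}
$$

A budget has *tolerance* $\epsilon\in(0,1)$ if every share is correct to within $\epsilon$. The units are $\eta_*$ for sensitivity, $1/|\kappa s(\varnothing)|$ for bias, and one for $R^2$.

We attribute $R^2$ itself, whereas Ref. [1] attributes its linearization $R_{\rm lin}^2$. The two differ even for weak drift. If $\eta\propto e^{\chi}$ and $\chi$ drifts by $\pm\sigma$ with equal probability, then $R^2-1=\cosh2\sigma-1\simeq2\sigma^2$, while $R^2_{\rm lin}-1=\sigma^2$.

Distinct physical causes often couple through the same operators. We say that the mechanisms act through $r$ *channels* if

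$$
\mathcal L_j(t)=\sum_{a=1}^r u_{ja}\mathcal K_a(t),\qquad \int_0^\tau\|\mathcal K_a(t)\|\,dt\le1, \tag{4}
$$

with real $u_{ja}$ and the induced trace norm. Drift changes the vectors $u_j$. Write $u_S=\sum_{j\in S}u_j$, and let the total strength $\Lambda\ge1$ bound every $|u_{S,a}|$ over all configurations.

**Result 1 (any control sequence).** *Fix $r\ge1$ and $C$, and take $\kappa\ge\int_0^\tau\|\partial_b\mathcal L_0\|dt$. Suppose that $|s|\ge\mu>0$ in every configuration, and set $L=\Lambda+\ln(1/\mu\epsilon)$. A deterministic algorithm returns all three budgets to tolerance $\epsilon$ using*

$$
O(L^r)\ \text{tangent solves}\quad\text{and}\quad M\log^2\!M\;(L/\mu)^{O(r)}\ \text{arithmetic operations}.
$$

A tangent solve returns $z$ and $s$, as in Ref. [1]. The channels need not commute with one another or with the control, and the mechanisms need not be weak. Fast background rates do not enter $\Lambda$.

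The hypothesis covers every sensor with a fixed number $d$ of levels and time-independent mechanisms, because then $r\le d^4$. The solves depend only on the background, the channels, and $L$ and $\Lambda$. They can therefore be reused across a design map of mechanism strengths.

The proof (Supplementary Notes 1 and 2) interpolates the response in *exponentials* of the channel strengths. Each monomial in these variables factorizes over mechanisms. Factorization survives both multiplication and averaging over drift, so one interpolant serves all three metrics.

### 2.2 The Ramsey sensor

Free precession allows a stronger statement. Consider the Ramsey class defined in Methods, which includes the ten-level NV model of Ref. [1]. As in the standard theory of dephasing [3], each mechanism multiplies the sensing coherence by a factor

$$
w_j=V_je^{i\theta_j},\qquad V_j\in[-1,1]\setminus\{0\}.
$$

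For random frequency noise, $w_j$ is the mean of the accumulated phase factor. The noise may have any spectrum and any distribution. This includes random-telegraph noise, which Ref. [1] leaves to future work.

Take $\kappa=2\pi\gamma_e\tau$, with $\gamma_e$ the gyromagnetic ratio, and put

$$
\theta_0=\kappa b,\qquad V_S=\prod_{j\in S}V_j,\qquad \alpha_S=\theta_0+\sum_{j\in S}\theta_j.
$$

The signal and slope are exactly (Supplementary Note 3)

$$
z(S)=n(u_S)-1+V_S\sin\alpha_S,\qquad s(S)=V_S\cos\alpha_S, \tag{5}
$$

where $n$ is the population left in the two sensing levels. Only channels that transfer population now count toward $r$. Ref. [1] has two, optical pumping and spin relaxation.

Let $\Theta=\max|\alpha_S|$ and $\chi_{\rm tot}=\max\ln(1/|V_S|)$, with maxima over configurations. Both can be found in linear time.

**Result 2 (Ramsey sensors).** *Fix $r\ge0$ and $C$. Suppose that $\Theta\le\pi/2-\delta$ with $0<\delta<1$, and set $L=\Lambda+\chi_{\rm tot}+\ln(1/\delta\epsilon)$. Given the factors $w_j$, a deterministic algorithm returns all three budgets to tolerance $\epsilon$ using*

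$$
O(L^r)\ \text{population solves}\quad\text{and}\quad M\log^2\!M\;L^{O(r+1)}\ \text{arithmetic operations}.
$$

The cost now depends only on the logarithm of the smallest slope. The reason is that the inverse slope is a positive mixture of exponentials on the whole central fringe [21]:

$$
\sec\alpha=\int_{-\infty}^{\infty}\frac{e^{t\alpha}}{2\cosh(\pi t/2)}\,dt,\qquad |\alpha|<\frac\pi2. \tag{6}
$$

In the low-contrast limit, this gives each sensitivity share as an exact double integral. With $a_j(t)=e^{t\theta_j}/|V_j|$,

$$
\lim_{C\to0}\frac{\phi_j[\eta]}{\eta_*}=\int_{-\infty}^{\infty}\frac{e^{t\theta_0}\,[a_j(t)-1]}{2\cosh(\pi t/2)}\int_0^1\prod_{k\ne j}\big[1-q+q\,a_k(t)\big]\,dq\,dt .
$$

Table 1 compares Eq. (5) with the simulations published in Ref. [1].

**Table 1. The closed form against the coalition table in Supplementary Note 4 of Ref. [1].** We substitute $\tau=0.6\,\mu$s, $T_2^\star=1.5\,\mu$s, $b=1$ nT, and $\gamma_e=28.03$ GHz/T. We use that paper's bare contrast $C=0.46$, which matches its table, rather than its effective contrast $0.14$. The four entries marked "input" fix $\eta_*$, the thermal phase $0.0298$, the leakage factor $e^{-0.0455}$, and the leakage population loss $0.0074$. Units are pT$/\sqrt{\rm Hz}$ and nT.

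| Active mechanisms | $\eta$, Eq. (5) | $\eta$, Ref. [1] | $\beta$, Eq. (5) | $\beta$, Ref. [1] |
|---|---|---|---|---|
| none | input | 16.59 | 0 | 0 |
| thermal | 16.71 | 16.71 | input | 282.18 |
| leakage | 17.33 | 17.33 | input | −70.15 |
| leakage, thermal | 17.45 | 17.45 | input | 199.48 |
| dephasing | 24.75 | 24.74 | −0.33 | −0.33 |
| dephasing, thermal | 24.87 | 24.87 | 188.82 | 188.82 |
| dephasing, leakage | 25.86 | 25.85 | −70.47 | −70.46 |
| all three | 25.98 | 25.98 | 110.27 | 110.27 |

### 2.3 Certifying the limiter of each metric

Equation (5) can identify the limiters without computing any share. In this subsection the parameters are nominal, $V_j=e^{-\chi_j}>0$, and $\Theta<\pi/2$.

Let $\ell_j$ be the largest change in $n$ caused by adding $j$ to a coalition. Let $g_j=\int_0^\tau\|\sum F^\dagger F\|dt$, where $F$ runs over the transfer jumps of $j$. One always has $\ell_j\le g_j$. Define

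$$
m_j=\ell_j+|\theta_j|+\chi_j\sin\Theta,\qquad
e_j=|\theta_j|\tan\Theta+\frac{C}{2(1-C)}\,m_j .
$$

Let $e_j'$ be $e_j$ with $\ell_j$ replaced by $g_j$.

For direct comparison with Ref. [1], we use its linearized robustness shares here. These are proportional to $\sigma_j^2D_j^2$. The number $\sigma_j$ is the relative drift of mechanism $j$, and $D_j$ is the derivative of $\ln\eta$ with respect to the logarithm of its strength.

**Result 3 (limiter inequalities).** *For any number of mechanisms:*

1. *If $\chi_i-e_i>\chi_j+e_j$, then $\phi_i[\eta]>\phi_j[\eta]$.*
2. *The accuracy shares obey*
$$
|\theta_j|\,e^{-(\chi_{\rm tot}+\chi_j)/2}\cos\Theta-\ell_j-\chi_j\sin\Theta\ \le\ \kappa\cos\theta_0\,|\phi_j[\beta]|\ \le\ m_j .
$$
3. *The robustness derivatives obey $|D_j-\chi_j|\le e_j'$.*

The metrics thus rank mechanisms by different quantities. Up to the stated corrections, sensitivity follows the decay exponent, accuracy follows the phase and population displacement, and robustness follows the decay exponent times its relative drift.

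For the NV ensemble, take pure dephasing $\chi_{\rm deph}$, a thermal phase of magnitude $\theta$, and spin-independent optical leakage $\chi_{\rm leak}$. Consider the region

$$
\begin{gathered}
0.02\le\theta\le0.05,\qquad 0.2\le\chi_{\rm deph}\le0.5,\qquad 1.2\,\theta\le\chi_{\rm leak}\le0.1,\\
\ell_{\rm leak}\le\theta/2,\qquad \Theta\le1.1\,\theta,\qquad \chi_{\rm tot}\le0.7,\qquad C\le1/2 .
\end{gathered} \tag{7}
$$

Within these totals, allow any number of further mechanisms with $\chi_j,|\theta_j|,g_j\le\theta/5$ and $\sigma_j\le1$. The operating point of Table 1 lies in this region.

Take the relative drifts of Ref. [1], which are 2% for dephasing and 100% for both leakage and the thermal offset. Then **dephasing has the largest sensitivity share, the thermal shift has the largest absolute accuracy share, and leakage has the largest robustness share throughout region (7)** (Supplementary Note 4).

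If all relative drifts are instead equal, dephasing limits robustness throughout the same region. The third limiter therefore comes from the drift assumptions, as the single-point drift sweep of Ref. [1] suggested.

### 2.4 Where attribution becomes intractable

Result 2 assumes that no coalition reaches the turning point of the fringe. That threshold is sharp.

**Result 4 (the turning point).** *Consider Ramsey sensors at $b=0$ whose mechanisms are pure shifts, with phases that are rational multiples of $\pi$. If $\Theta<\pi/2$, the sensitivity budget can be computed in time polynomial in the input length and $\log(1/\epsilon)$. For every fixed $\delta>0$, approximating one positive share within a factor $2^M$ is NP-hard for sensors with $\Theta\le\pi/2+\delta$. This holds even when every coalition has finite sensitivity.*

Result 1 assumes a bounded number of channels. This can fail even for a qubit if each mechanism has its own waveform. That case admits a complete classification.

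Fix Lindbladians $\mathcal G_1,\dots,\mathcal G_m$ on $d$ levels, and let $\mathfrak g$ be the real Lie algebra they generate. A *schedule* prepares a state $\rho$, imprints the field by a unitary $e^{-ibH}$, applies

$$
\mathcal U_S=\prod_{k=1}^{N}\exp\Big[\Big(c_{k0}+\sum_{j\in S}c_{kj}\Big)\mathcal G_{a(k)}\Big],\qquad c_{kj}\ge0,\quad\sum_{k,j}c_{kj}\le\Lambda, \tag{8}
$$

and reads out $\Pi$. All data, including the generators and $C$, have rational real and imaginary parts. Call a budget *tractable* if it can be computed in time polynomial in the schedule's description length, $\Lambda$, $1/\mu$, and $\log(1/\epsilon)$.

**Result 5 (arbitrary waveforms).** *For every fixed set of generators, the following classification holds.*

| Lie algebra $\mathfrak g$ | Accuracy budget | Sensitivity budget |
|---|---|---|
| commutative | tractable | tractable |
| solvable, not commutative | tractable | #P-hard |
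| not solvable | #P-hard | #P-hard |

*Hardness is under polynomial-time Turing reductions. It persists with $\Lambda=1$ and with $\mu$ bounded below by a constant.*

A qubit realizes all three rows. Detuning and dephasing give the first. Adding decay and pumping gives the second, and adding a transverse drive gives the third. The hard instances are free to choose the preparation and readout, so they need not be Ramsey measurements. Results 4 and 5 are proved in Supplementary Notes 5 and 6.

## 3 Discussion

The cost of an error budget is governed by the number of ways in which mechanisms couple to the sensor. Dephasing can be resolved into individual fluctuators, and a frequency offset into every known systematic, without further solves. The interactions that motivated Ref. [1] are retained to all orders, within a tolerance chosen in advance.

The bounds are asymptotic, and we have not optimized their constants or measured running times. For four mechanisms it is simplest to enumerate Eq. (5). The gain comes when $M$ is large compared with $r$. The hardness results concern finely specified inputs or high-precision outputs. In particular, sampling can still give coarse budgets in the hard cases of Result 5.

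The results also assume linear dynamics and a fixed readout contrast. They do not cover the nonlinear spin-exchange model used for cesium in Ref. [1]. Like any model-based budget, they certify the calculation and leave the device parameters to be established by measurement.

## 4 Methods

### Ramsey class

The Hilbert space consists of ground levels $|g\rangle$, including the sensing pair $|0\rangle,|1\rangle$, and a subspace $E$ of excited and shelving states. The Hamiltonian is diagonal on the ground levels and arbitrary on $E$, and it does not couple the two. The field changes only ground-level energies.

A *dephasing jump* is a diagonal operator supported on the ground levels. A *transfer jump* is either an operator supported on $E$ or a multiple of $|x\rangle\langle y|$, where each of $x\ne y$ is a ground level or a vector in $E$. Background jumps annihilate the ground levels.

A mechanism may contribute ground-level shifts, dephasing jumps, and transfer jumps. Only its transfer part must satisfy Eq. (4). Shifts may be random processes, independent between mechanisms. As in Ref. [1], the signal is averaged over this noise before the Fisher information is formed. Ideal pulses prepare $(|0\rangle+|1\rangle)/\sqrt2$ and read out in quadrature.

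### Drift

Each mechanism draws its drifted parameters independently from a list of bounded length. The values and probabilities are arbitrary, so drifts may be large or skewed. Drifts correlated through a common variable with finitely many values are handled by conditioning on that variable. This multiplies the arithmetic cost by the number of its values.

### Product games

A *product game* has the form $v(S)=\prod_{j\in S}a_j\prod_{j\notin S}\bar a_j$, where $a_j$ and $\bar a_j$ are independent complex numbers. The weight in Eq. (3) equals $\int_0^1q^{|S|}(1-q)^{M-1-|S|}dq$, which gives the known formula [11,12]

$$
\phi_j[v]=(a_j-\bar a_j)\int_0^1\prod_{k\ne j}\big[(1-q)\bar a_k+qa_k\big]\,dq. \tag{9}
$$

A product of product games is a product game. So is the mean of a product game over independent drifts. Shares are linear in $v$, and the weights in Eq. (3) sum to one, so

$$
|\phi_j[v]-\phi_j[\hat v]|\le2\max_S|v(S)-\hat v(S)|. \tag{10}
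$$

It therefore suffices to approximate each metric uniformly within $\epsilon/2$ by a short linear combination of product games.

## Data and code availability

No experiments or simulations were performed. The comparison values in Table 1 come from Ref. [1], and the other entries follow by substitution into Eqs. (2) and (5).

---

# Supplementary Information

**Overview.** Note 1 gives two computational tools. Notes 2 to 6 prove Results 1 to 5 in order. Implied constants may depend on $r$, $C$, and the length of the drift lists. Operation counts assume $M\ge2$ and treat elementary functions as unit cost.

## Supplementary Note 1: Evaluation and interpolation

**All shares of a product game.** These take $O(M\log^2M)$ operations. We use the standard transposed product tree [20]. Product trees have also been applied to power indices [25].

Arrange the mechanisms in a balanced binary tree. For a node with index set $I$, define

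$$
P_I(q)=\prod_{k\in I}[(1-q)\bar a_k+qa_k],\qquad
J_I(l)=\int_0^1q^lP_{I^c}(q)\,dq\quad(0\le l<|I|).
$$

Compute the $P_I$ upward by fast multiplication. At the root, $J_I(l)=1/(l+1)$. If $I$ has children $I'$ and $I''$, and $P_{I''}=\sum_hp_hq^h$, then

$$
J_{I'}(l)=\sum_hp_h\,J_I(l+h).
$$

This is one convolution, and $l+h<|I|$. Each level of the tree costs $O(M\log M)$, and the leaves return the integrals in Eq. (9).

**Interpolation by product games.** Let $f$ be entire on $\mathbb C^r$, with $|f(u)|\le e^{\|u\|_1}$. Put

$$
x_a=2^{(u_a+\Lambda)/(2\Lambda)},
$$

which maps $[-\Lambda,\Lambda]$ onto $[1,2]$. Let $\hat f$ be the tensor Chebyshev interpolant of degree $K$ in each $x_a$. It uses $(K+1)^r$ values of $f$. We claim that

$$
\max_{[-\Lambda,\Lambda]^r}|f-\hat f|\le4r\,[1+\ln(K+1)]^{r-1}e^{4r\Lambda}\,2^{-K}. \tag{S1}
$$

We use two standard facts [19, Theorems 8.2 and 15.2]. If a function is analytic and bounded by $B$ in the Bernstein ellipse of parameter 2, its degree-$K$ Chebyshev interpolant has error at most $4B\,2^{-K}$. The interpolation operator has norm at most $1+\ln(K+1)$.

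The ellipse for $[1,2]$ lies in the disc $|x-3/2|\le5/8$. There $|\ln x|\le\ln(18/7)<1$, so $|u|=|2\Lambda\log_2x-\Lambda|<4\Lambda$. We may thus take $B=e^{4r\Lambda}$. If $I_a$ interpolates in the $a$th variable, then

$$
1-I_1\cdots I_r=\sum_aI_1\cdots I_{a-1}(1-I_a),
$$

and Eq. (S1) follows.

At $u=u_S$, a monomial $\prod_ax_a^{k_a}$ is a constant times $\prod_{j\in S}2^{k\cdot u_j/(2\Lambda)}$. Every polynomial in $x$ is therefore a linear combination of product games.

## Supplementary Note 2: Proof of Result 1

Let $\mathcal U(u)$ be the propagator of $\mathcal L_0+\sum_au_a\mathcal K_a$. This linear equation makes sense for every $u\in\mathbb C^r$, physical or not.

Background propagators are trace-norm contractions. The order-$k$ term of the Dyson series about the background thus has norm at most $\|u\|_1^k/k!$. Hence $\mathcal U$ is entire and $\|\mathcal U(u)\|\le e^{\|u\|_1}$.

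Duhamel's formula inserts $\partial_b\mathcal L_0$ between propagators on complementary time intervals. It gives $\|\partial_b\mathcal U(u)\|\le\kappa e^{\|u\|_1}$. So Eq. (S1) applies to $z(u)=\mathrm{Tr}[(2\Pi-1)\,\mathcal U(u)\rho(0)]$ and to $s(u)$. In a physical configuration the full propagators are contractions, and $|z|,|s|\le1$.

Choose a working error $\xi=e^{-AL}$, with $A$ a sufficiently large constant. By Eq. (S1), degree $K=O(L)$ gives interpolants $\hat z$ and $\hat s$ with error at most $\xi$. This takes $O(L^r)$ solves, and no others are needed. It suffices to perform them to accuracy $e^{-O(L)}$.

**Photon-noise factors.** Put $C'=(1+C)/2$. For small $\xi$ we have $|C\hat z|\le C'$ in every configuration. The Taylor coefficients of $(1+y)^{1/2}$ and $(1+y)^{-1}$ have modulus at most one. Truncation at degree $k$ therefore errs by at most $C'^{\,k+1}/(1-C')$ on $|y|\le C'$. Both functions are Lipschitz there. So polynomials in $\hat z$ of degree $O(L)$ approximate $(1+Cz)^{1/2}$ and $(1+Cz)^{-1}$ within $O(\xi)$.

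**Inverse slope.** For $\xi\le\mu/2$, the number $y=1-\hat s^2/4$ lies in $[0,1-\mu^2/16]$, and

$$
\frac1{|\hat s|}=\frac12(1-y)^{-1/2}.
$$

Truncating this series at degree $k$ errs by at most $8\mu^{-2}e^{-k\mu^2/16}$. Also $\big||\hat s|^{-1}-|s|^{-1}\big|\le2\xi/\mu^2$. So a polynomial in $\hat s$ of degree $O(L/\mu^2)$ approximates $1/|s|$ within $O(\xi/\mu^2)$.

**Assembly.** Substitute these polynomials into Eq. (2), writing

$$
R^2=\mathbb E\big[(1+C\tilde z)\,|\tilde s|^{-2}\big]\;s^2\,(1+Cz)^{-1}. \tag{S2}
$$

The same polynomials are valid in every configuration. The expectation can therefore be taken term by term, and it preserves product games.

Each metric has a bounded number of factors, each of size $O(1/\mu)$. Its uniform error is thus $\xi\,O(\mu^{-3})$, which is below $\epsilon/2$ for large enough $A$. All degrees in $x$ are $O(L^2/\mu^2)$. So the number of product games and the cost of finding their coefficients are both $(L/\mu)^{O(r)}$. Equation (10) and Note 1 complete the proof. ∎

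**Finite precision.** Every coefficient and factor has modulus at most $\exp[\mathrm{poly}(L/\mu)]$. Rounding them to $\mathrm{poly}(M,L/\mu)$ bits therefore keeps the uniform error within tolerance. Equation (9) can then be evaluated in rational arithmetic. The bit complexity is polynomial once the solves are supplied.

## Supplementary Note 3: Proof of Result 2

**The signal.** Consider the unitaries that give each ground level an independent phase $e^{i\vartheta_g}$ and act trivially on $E$. They commute with the Hamiltonian, and they multiply each jump operator by a phase. Every term of the Lindbladian therefore preserves the joint eigenspaces of their action on operators.

The eigenspace with character $e^{i(\vartheta_0-\vartheta_1)}$ is spanned by $|0\rangle\langle1|$. So $\rho_{01}$ obeys a scalar linear equation whose coefficient is a sum over mechanisms, and its solution is a product. Independence preserves this product when the noise is averaged.

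The invariant eigenspace consists of the ground populations and the operators on $E$. Ground-level shifts and dephasing jumps act as zero on it. Hence $n=\rho_{00}+\rho_{11}$ depends on the coalition only through $u_S$, and it does not depend on $b$.

Quadrature readout gives $2\,\mathrm{Tr}[\Pi\rho]=n+\mathrm{Im}\,W_S$, where

$$
W_S=e^{i\theta_0}\prod_{j\in S}w_j.
$$

This proves Eq. (5), with $s=\mathrm{Re}\,W_S$.

**The secant.** We discretize Eq. (6) on dyadic intervals, a familiar way to construct exponential sums [15]. Write

$$
\sec\alpha=\int_0^\infty h_\alpha(t)\,dt,\qquad h_\alpha(t)=\frac{\cosh\alpha t}{\cosh(\pi t/2)}.
$$

For $|\alpha|\le\pi/2-\delta$ we have $h_\alpha(t)\le2e^{-\delta t}$. The tail beyond $T=2^p$ is at most $2e^{-\delta T}/\delta$.

Split $[0,T]$ into $[0,1],[1,2],\dots,[T/2,T]$. On the Bernstein ellipse of parameter 2 of each interval, $h_\alpha$ is analytic and bounded by 2:

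- On the first ellipse, $|\mathrm{Im}\,t|\le3/8$. The inequality $|\cosh(x+iy)|\ge\cosh x\,|\cos y|$ gives $|h_\alpha|\le\sec(3\pi/16)<2$.
- On the others, $\mathrm{Re}\,t\ge7/8$. The inequality $|\cosh(x+iy)|\ge\sinh x$ gives $|h_\alpha|\le\coth(7\pi/16)<2$.

On each interval, $h_\alpha$ is thus within $8\cdot2^{-K}$ of a polynomial of degree $K$. The $K$-point Gauss rule has positive weights and integrates that polynomial exactly. The total error, uniformly in $\alpha$, is at most

$$
16\,T\,2^{-K}+2e^{-\delta T}/\delta. \tag{S3}
$$

This is below $\xi=e^{-AL}$ for suitable $p=O(L)$ and $K=O(L)$. We obtain $O(L^2)$ exponentials $e^{t\alpha_S}$, each a constant times a product game.

**Assembly.** The Dyson bound of Note 2 applies to $n(u)$. So $O(L^r)$ solves give an interpolant $\hat n$ with error at most $\xi$. Put

$$
\hat z=\hat n-1+\frac{W_S-W_S^*}{2i}.
$$

The photon-noise polynomials of Note 2 have degree $O(L^2)$ in each $x_a$ and degree $O(L)$ in $W_S$ and $W_S^*$. Each therefore consists of $O(L^{2r+2})$ product games. The factor $|V_S|^{-1}$ is itself a product game.

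Substituting $1/|s|=|V_S|^{-1}\sec\alpha_S$ into Eqs. (2) and (S2) gives $O(L^r)$ product games for accuracy, $O(L^{2r+4})$ for sensitivity, and $O(L^{3r+6})$ for robustness. The exact factors are bounded by $e^{O(L)}$, with a constant independent of $A$, because $\sec\alpha_S\le1/\sin\delta$. The uniform error is thus $e^{O(L)}\xi$, which is below $\epsilon/2$ for large enough $A$. Equation (10) and Note 1 finish the proof. ∎

**Finite precision.** The nodes $t$ can be of order $L/\delta$, so the exponentials must be normalized. Let $\theta_j^+$ be the largest of zero and the allowed values of $\theta_j$. For $t>0$, write

$$
\frac{e^{t\alpha_S}}{2\cosh(\pi t/2)}
=\frac{e^{t(\theta_0+\sum_j\theta_j^+)}}{2\cosh(\pi t/2)}
\prod_{j\in S}e^{t(\theta_j-\theta_j^+)}\prod_{j\notin S}e^{-t\theta_j^+}.
$$

Every factor is at most one, because $\theta_0+\sum_j\theta_j^+\le\Theta<\pi/2$. The case $t<0$ is symmetric. The rounding argument of Note 2 then gives a bit complexity polynomial in $M$, $L$, and the input length.

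## Supplementary Note 4: Proof of Result 3

Scale $(\chi_j,\theta_j,u_j)$ by a factor $\lambda_j$, with the full device at $\lambda_j=1$. Then $D_j=\partial_{\lambda_j}\ln\eta$.

The transfer part of $\mathcal L_j$ maps a state to a traceless Hermitian operator of trace norm at most $2\|\sum F^\dagger F\|$. Pairing such an operator with an operator between 0 and 1 gives at most half its trace norm. Duhamel's formula therefore gives $|\partial_{\lambda_j}n|\le g_j$, and integration gives $\ell_j\le g_j$.

By Eq. (5), adding $j$ to $S$ changes the signal by

$$
\Delta z=\Delta n+V_SV_j\big[\sin(\alpha_S+\theta_j)-\sin\alpha_S\big]-V_S(1-V_j)\sin\alpha_S. \tag{S4}
$$

Since $1-V_j\le\chi_j$, we have $|\Delta z|\le m_j$.

**Sensitivity.** Equations (2) and (5) give

$$
\ln\frac{\eta(S)}{\eta_*}=\sum_{k\in S}\chi_k-\ln\cos\alpha_S+\tfrac12\ln(1+Cz). \tag{S5}
$$

The second term has Lipschitz constant $\tan\Theta$ in $\alpha_S$. The third has Lipschitz constant $C/[2(1-C)]$ in $z$. So adding $j$ changes $\ln\eta$ by an amount in $[\chi_j-e_j,\chi_j+e_j]$.

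Under the hypothesis of part 1, $\eta(S\cup\{i\})>\eta(S\cup\{j\})$ for every $S$ containing neither mechanism. By Eq. (3), $\phi_i[\eta]-\phi_j[\eta]$ is a positive combination of these differences. This proves part 1.

**Accuracy.** The upper bound is the average of $|\Delta z|\le m_j$. The middle term of Eq. (S4) has the sign of $\theta_j$ and magnitude at least $V_SV_j|\theta_j|\cos\Theta$. Under the weights of Eq. (3), each other mechanism belongs to $S$ with probability $1/2$. Jensen's inequality gives

$$
\mathbb E[V_SV_j]\ge e^{-(\chi_{\rm tot}-\chi_j)/2-\chi_j}.
$$

Subtracting the bounds on the other two terms proves part 2.

**Robustness.** Differentiate Eq. (S5) and use $|\partial_{\lambda_j}z|\le g_j+|\theta_j|+\chi_j\sin\Theta$. This proves part 3. ∎

**The NV region.** In region (7), $\Theta\le0.055$ and $C/[2(1-C)]\le1/2$. Spin-independent pumping has zero phase and $g_{\rm leak}=\chi_{\rm leak}$. Substitution gives the following bounds.

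| Mechanism | Change of $\ln\eta$ | $\kappa\cos\theta_0\,\lvert\phi_j[\beta]\rvert$ | $\lvert D_j\rvert$ |
|---|---|---|---|
| dephasing | $\ge0.194$ | $\le0.55\,\theta$ | between $0.194$ and $0.514$ |
| thermal | $\le0.028$ | $\ge0.70\,\theta$ | $\le0.556\,\theta$ |
| leakage | $\le0.116$ | $\le0.61\,\theta$ | between $0.567\,\theta$ and $0.153$ |
| any other | $\le0.021$ | $\le0.42\,\theta$ | $\le0.42\,\theta$ |

The first two columns of bounds identify the sensitivity and accuracy limiters.

With the drifts of Ref. [1], leakage has $\sigma|D|\ge0.567\,\theta\ge0.0113$. This exceeds the dephasing bound $0.02\times0.514<0.0103$ and both remaining bounds. With equal drifts, the dephasing lower bound $0.194$ exceeds every other upper bound.

## Supplementary Note 5: Proof of Result 4

If $\Theta<\pi/2$, then $1/2-\Theta/\pi$ is a positive rational number of polynomial bit length. So $\ln(1/\delta)$ is polynomial in the input length, and Note 3 applies with $r=0$.

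For hardness we reduce from SUBSET SUM [22], in the spirit of the reduction for weighted voting games [13]. Take positive integers $a_1,\dots,a_{M-1}$ with sum $A$, and an integer target $B$ with $1\le B\le A-1$. Write $a_S=\sum_{j\in S}a_j$.

Fix an integer $D\ge3$ with $\pi/(2D)\le\delta$, and put $h=\pi/(2DA)$. Put $\zeta=2^{-k}$, where $k$ is the least integer with $2^k>10\cdot4^MM!$. Choose

$$
\theta_j=ha_j\quad(j<M),\qquad \theta_M=\frac\pi2-h(B+\zeta).
$$

A coalition $S$ without mechanism $M$ has phase in $[0,\pi/6]$, so $\eta/\eta_*<2$. Adding $M$ gives the phase $\pi/2+h(a_S-B-\zeta)$. This differs from $\pi/2$ by a nonzero amount of at most $\pi/(2D)$. Hence $\Theta\le\pi/2+\delta$, and the new value of $\eta/\eta_*$ is finite and at least 2. Every marginal contribution of mechanism $M$ is therefore positive.

If no subset sums to $B$, then $|a_S-B-\zeta|\ge1/2$ for every $S$, and

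$$
\phi_M[\eta]/\eta_*\le\frac{\sqrt2}{\sin(h/2)}<\frac5h .
$$

If some subset sums to $B$, its marginal contribution is at least $1/(h\zeta)-2\ge1/(2h\zeta)$. Its weight is at least $1/M!$, so

$$
\phi_M[\eta]/\eta_*\ge\frac1{2h\zeta M!}>4^M\,\frac5h .
$$

An approximation within a factor $2^M$ separates the two cases. ∎

## Supplementary Note 6: Proof of Result 5

Encoding a computation in commutators goes back to Barrington [16]. The contrast between triangular and general matrices also appears in the dichotomy for noncommutative determinants [17,18,26]. Here the steps must in addition be forward-time Lindblad evolutions, and the output must be a prescribed sensor metric. Constants in this note may depend on the fixed generators.

### 6.1 The tractable cases

If $\mathfrak g$ is commutative, then $\mathcal U_S=\exp(\sum_au_{S,a}\mathcal G_a)\,\mathcal U_\varnothing$, with $u_S$ additive over mechanisms. After rescaling the generators, Note 2 applies with $r=m$. Its solves are matrix exponentials of fixed size.

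If $\mathfrak g$ is solvable, Lie's theorem [24] gives a fixed complex basis of operator space in which every generator is upper triangular. An entry of $\mathcal U_S$ is then a sum over monotone paths of indices. Each path has at most $d^2-1$ off-diagonal steps, so there are $O(N^{d^2-1})$ paths.

Write $c_k(S)=c_{k0}+\sum_{j\in S}c_{kj}$. A diagonal step contributes $e^{\lambda c_k(S)}$ with $\mathrm{Re}\,\lambda\le0$, which is a constant times a product game. An off-diagonal step contributes an entire function of $c_k(S)$ of fixed exponential type. It is bounded for $c_k(S)\ge0$, because the evolution is a contraction.

Apply Eq. (S1) with $r=1$, after rescaling. It approximates each off-diagonal factor within $\xi$ by $O(\Lambda+\ln(1/\xi))$ product games. Taking $\xi$ to be a small multiple of $\epsilon N^{1-d^2}$ approximates $z(S)$ within $\epsilon/2$ by polynomially many product games. Note 1 then gives the accuracy budget.

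### 6.2 A counting problem

Counting the independent sets of a graph is #P-hard [23]. So is counting the number $I_h$ of independent sets of a given size $h$.

Assign a mechanism to each of the $M-1$ vertices, and let mechanism $M$ be a marker. Let $x_j$ indicate whether $j\in S$, and define

$$
Q(S)=Q_0-(1-x_M)-\sum_{\{i,j\}\ \text{an edge}}x_ix_j-\Big(\sum_{j<M}x_j-h\Big)^2,\qquad Q_0=2M^2 .
$$

This quadratic polynomial takes integer values in $[0,Q_0]$. It equals $Q_0$ exactly when $S$ consists of the marker and an independent set of size $h$. In the indicator game of that event, the marker's share is $I_h\,h!\,(M-1-h)!/M!$.

Take $k=Q_0(M^2+3)$. Then $(Q/Q_0)^k$ differs from the indicator by at most $e^{-k/Q_0}<1/(8M!)$. By Eq. (10), computing $\phi_M[(Q/Q_0)^k]$ within $1/(8M!)$ determines $I_h$. We now extract this number from polynomially many sensor budgets at $b=0$.

### 6.3 Writing $Q$ into a schedule

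The space $[\mathfrak g,\mathfrak g]$ is spanned by nested commutators of at least two generators. Fix a rational combination $\mathcal X$ of such commutators, and let $\nu$ be their greatest length. We choose $\mathcal X$ in Sec. 6.4.

If $U=1+t^p\mathcal A+O(t^{p+1})$ and $V=1+t^q\mathcal B+O(t^{q+1})$, with $p,q\ge1$, then

$$
UVU^{-1}V^{-1}=1+t^{p+q}[\mathcal A,\mathcal B]+O(t^{p+q+1}). \tag{S6}
$$

Write each monomial of $Q$ as an integer times $yy'$, with $y,y'\in\{1,x_1,\dots,x_M\}$. For each such monomial and each commutator of length $l$ in $\mathcal X$, build a word as follows:

1. Replace each generator $\mathcal G$ by $e^{t\mathcal G}$.
2. Multiply the first exponent by $t^{\nu-l}y$ and by the coefficients of the monomial and the commutator.
3. Multiply the second exponent by $y'$.
4. Replace each bracket by a group commutator.

Concatenating these words and using Eq. (S6) gives

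$$
\mathcal W_S(t)=1+t^\nu Q(S)\,\mathcal X+O(t^{\nu+1}). \tag{S7}
$$

There are $O(M^2)$ steps. Each has an exponent $\pm c\,t^py\,\mathcal G_a$, with $p\ge1$ and a polynomially bounded rational $c>0$. Each step thus belongs to the background or to one mechanism.

**Removing negative times.** Replace every minus sign by a parameter $\omega$, obtaining $\mathcal W_S(t,\omega)$. For $t,\omega\ge0$, this word and its powers are schedules of the form (8). At $\omega=-1$ it equals $\mathcal W_S(t)$.

Let $f$ be analytic near the identity. Since $\omega$ always multiplies a positive power of $t$, the coefficient of $t^p$ in $f(\mathcal W_S(t,\omega))$ is a polynomial in $\omega$ of degree at most $p$. Lagrange extrapolation therefore gives

$$
f(\mathcal W_S(t))=\sum_{\omega=0}^{\nu k}(-1)^\omega\binom{\nu k+1}{\omega+1}f(\mathcal W_S(t,\omega))+O(t^{\nu k+1}). \tag{S8}
$$

**Keeping the slope nonzero.** Write $A=2\Pi-1$. Whenever $[\rho,A]\ne0$, choose $H=i[\rho,A]$ and a rational $\kappa\ge2\|H\|$. At $\mathcal U=1$,

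$$
\partial_bz=-i\,\mathrm{Tr}\big(A[H,\rho]\big)=-\mathrm{Tr}\,H^2\ne0 .
$$

The slope is thus bounded away from zero on a fixed neighborhood of the identity.

### 6.4 Isolating $Q^k$

**Accuracy.** Suppose that $\mathfrak g$ is not solvable. If every element of $[\mathfrak g,\mathfrak g]$ were a nilpotent matrix, Engel's theorem [24] would make that algebra nilpotent, and $\mathfrak g$ would be solvable. Non-nilpotence is an open condition, so we can choose a rational $\mathcal X$ that is not nilpotent.

Pairs $(\rho,A)$ with $[\rho,A]\ne0$ are dense among states and readouts. We can therefore fix finitely many rational pairs of this kind whose functionals $\mathcal U\mapsto\mathrm{Tr}[A\,\mathcal U\rho]$ separate superoperators. Since $\mathcal X^k\ne0$, one of them has $\Gamma=\mathrm{Tr}[A\mathcal X^k\rho]\ne0$. Exact arithmetic finds this pair in polynomial time. By Eq. (S7),

$$
\sum_{l=0}^k(-1)^{k-l}\binom kl\mathrm{Tr}[A\mathcal W_S^l\rho]
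=\mathrm{Tr}[A(\mathcal W_S-1)^k\rho]
=\Gamma\,t^{\nu k}Q(S)^k+O(t^{\nu k+1}). \tag{S9}
$$

Each trace on the left is a signal $z(S)$, whose shares are the accuracy shares in the units of Sec. 2.1.

**Sensitivity.** Suppose that $\mathfrak g$ is not commutative, and take $\mathcal X$ to be a nonzero commutator of two generators. Choose a rational state $\rho$, not proportional to the identity, with $\mathcal X\rho\ne0$. The operator $\mathcal X\rho$ is Hermitian and traceless.

Among Hermitian $A$ with $\mathrm{Tr}[A\rho]=0$, the conditions $\mathrm{Tr}[A\mathcal X\rho]=0$ and $[\rho,A]=0$ each define a proper subspace. Indeed, adding a multiple of the identity to $A$ enforces $\mathrm{Tr}[A\rho]=0$ without changing either quantity. Choose a rational $A$ outside both subspaces, with $\|A\|\le1$.

Keep the corresponding $H$ fixed, and use the readouts $2\Pi-1=\lambda A$ with $\lambda\in[1/2,1]$. Let $z_1$ and $s_1$ be the signal and slope of $\mathcal W_S(t)$ at $\lambda=1$. Then

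$$
\frac{\lambda\eta}{\eta_*}=\frac{\sqrt{1+C\lambda z_1}}{|s_1|},\qquad
z_1=t^\nu Q(S)\,\mathrm{Tr}[A\mathcal X\rho]+O(t^{\nu+1}),\qquad s_1=s_0+O(t),
$$

with $s_0\ne0$. Near the identity, $|s_1|=\mathrm{sgn}(s_0)\,s_1$, so this expression extends analytically.

Take the $k$th forward difference of $\lambda\eta/\eta_*$ on the nodes $\lambda_l=1/2+l/(2k)$, for $0\le l\le k$. This removes all powers of $\lambda$ below the $k$th. What remains is again $\Gamma t^{\nu k}Q(S)^k+O(t^{\nu k+1})$, now with

$$
\Gamma=\frac{k!}{(2k)^k}\binom{1/2}{k}\frac{\big(C\,\mathrm{Tr}[A\mathcal X\rho]\big)^k}{|s_0|}\ne0. \tag{S10}
$$

### 6.5 Controlling the remainder

In either case, apply Eq. (S8) to each term. We obtain a linear combination $\Phi_S(t)$ of the metrics of polynomially many physical schedules, satisfying

$$
\Phi_S(t)=\Gamma\,t^{\nu k}Q(S)^k+O(t^{\nu k+1}).
$$

Its weights are independent of $S$ and have total modulus $2^{\mathrm{poly}(M)}$. The number $\Gamma$ is a nonzero rational of polynomial bit length.

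Choose $t_0=1/\mathrm{poly}(M)$ so that, for complex $|t|\le t_0$, the exponents of each schedule have total norm below a small constant. Every propagator then lies in a fixed neighborhood of the identity. There the slope is bounded below and the metrics are analytic and bounded. For real $t\in(0,t_0]$ we may take $\Lambda=1$ and $\mu$ constant.

Cauchy's estimate gives, uniformly in $S$ and for $0<t\le t_0/2$,

$$
\big|\Phi_S(t)-\Gamma t^{\nu k}Q(S)^k\big|\le2^{\mathrm{poly}(M)}\,(t/t_0)^{\nu k+1}.
$$

A choice $t=2^{-\mathrm{poly}(M)}$ makes $\Phi_S(t)/(\Gamma t^{\nu k}Q_0^k)$ agree with $(Q/Q_0)^k$ within $1/(32M!)$. By Eq. (10), their marker shares agree within $1/(16M!)$.

By linearity, polynomially many budgets with $\log(1/\epsilon)=\mathrm{poly}(M)$ give the first of these shares within a further $1/(16M!)$. Section 6.2 then yields $I_h$. ∎
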